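\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\vxi}{{\boldsymbol\xi}}
\newcommand{\vnu}{{\boldsymbol\nu}}
\newcommand{\vH}{\mathbf H}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newtheorem{assum}{Assumption}

\title{Convergence of Localized Collocation for Lognormal Diffusion with Short Correlation Length\\ (with Surrogates from a Single PDE Solve)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
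\maketitle

\begin{abstract}
We study the polynomial approximation of the solution of an elliptic PDE in $d$ dimensions whose lognormal coefficient has correlation length $\lambda$. About $\lambda^{-d}$ Gaussian variables are then equally important, and the known dimension-independent error bounds carry constants of size $\exp(c\lambda^{-d})$. For Mat\'ern fields of any variance and any smoothness, we prove that a spatially localized collocation method with $n$ random nodes has root mean square $H^1_0$-error at most $C(\lambda^d/n)^s$, where $C$ and $s>0$ are independent of $\lambda$ and $n$. The bound therefore improves as the number of variables grows, and a single PDE solve recovers the whole parameter-to-solution map as $\lambda\to0$. The proof rests on a weighted summability estimate for the Hermite coefficients which is uniform in $\lambda$ and needs no uniform ellipticity. For $d=1$ we show that methods which combine snapshots linearly need $c/\lambda$ solves, and that in Karhunen--Lo\`eve variables the number of Hermite terms has no bound polynomial in $1/\lambda$ and the inverse accuracy.
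\end{abstract}

\section{Introduction}

Flow through a heterogeneous porous medium is commonly modeled by the boundary value problem
\begin{equation}\label{equ:PDE}
-\nabla\cdot(a\nabla u)=f\quad\text{in }D\subset\bbR^d,\qquad u=0\quad\text{on }\partial D,\qquad a=\e^{b},
\end{equation}
where $b$ is a Gaussian random field. An expansion
\begin{equation}\label{equ:b}
b(x,\vxi)=\bar b(x)+\sum_{m}\phi_m(x)\,\xi_m,\qquad \xi_m\sim N(0,1)\text{ i.i.d.},
\end{equation}
makes $u$ a function of countably many variables. Collocation methods use a small number of PDE solves to build a polynomial surrogate for this function.

Algebraic rates for best $N$-term Hermite approximation of $u$ were obtained by Hoang and Schwab \cite{HS} and improved by Bachmayr, Cohen, DeVore and Migliorati \cite{BCDM}. The latter prove the rate $N^{-1/p}$ when $\sum_m\tau_m|\phi_m|$ is bounded for some weights with $(\tau_m^{-1})\in\ell^p$. Under this condition with $p<2$, Ernst, Sprungk and Tamellini \cite{EST} showed that sparse Gauss--Hermite collocation with $n$ nodes converges like $n^{-(1/(2p)-1/4)}$. D\~ung \cite{Dung} raised the exponent to $1/p-1/2$, see also \cite{DNSZ}, and Bartel and D\~ung \cite{BD} reached $1/p$ with least squares.

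These rates are independent of the dimension, but the constants are not. If $b$ has correlation length $\lambda$, then about $\lambda^{-d}$ variables are equally important. In a localized expansion their weights $\tau_m$ are all of order one, and the constant supplied by Stechkin's lemma contains a factor
\[
\prod_m\bigl(1+(1+\tau_m^2)^{-p/2}\bigr)^{1/p}\ \geq\ \exp(c\lambda^{-d}).
\]
The curse of dimensionality thus returns for media with many correlation lengths, which are the typical ones in groundwater modeling. Chen et al.\ \cite{CJGX} and Hou, Li and Zhang \cite{HLZ} address this regime with polynomial approximations of problems on subdomains, but a coupled global problem still has to be solved for each new realization. Quantitative homogenization, established for lognormal coefficients by Clozeau, Gloria and Qi \cite{CGQ}, expresses $\nabla u$ through a corrector. The corrector is again the solution of a PDE depending on infinitely many variables.

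In this paper we show that a short correlation length helps. We construct a polynomial surrogate $u_n$ from the solutions of \eqref{equ:PDE} at $n$ random nodes and prove
\begin{equation}\label{equ:main}
\bigl(\bbE\,\|u-u_n\|^2_{L^2_\mu(H_0^1(D))}\bigr)^{1/2}\ \le\ C\,\bigl(\lambda^d/n\bigr)^{s}\qquad\text{for all }n\ge1,\ 0<\lambda\le1.
\end{equation}
This holds for Mat\'ern fields of arbitrary variance and smoothness, with $C$ and $s>0$ independent of $n$ and $\lambda$. The case $n=1$ is included: one realization of the solution predicts $\nabla u$ for a new, independent realization up to an error $C\lambda^{ds}$. The method has no parameter that depends on the variance or the smoothness. The main step toward \eqref{equ:main} is a weighted summability estimate for the Hermite coefficients, in which the weight of a multi-index is the length of a tree connecting its active variables in space. It also gives the $N$-term bound $C(\lambda^dN)^{-s}$. We know of no published bound for the lognormal problem that is polynomial in both $1/\lambda$ and the inverse accuracy.

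The difficulty is that derivatives of every order $k$ must be controlled with constants $C^k$, although $a$ has unbounded contrast. We surround the active variables by nested empty shells and gain a small factor from each shell. This bookkeeping is modeled on the annulus structures of Garban, Pete and Schramm \cite{GPS}, and the factors are extracted by a complex deformation in the spirit of Combes and Thomas \cite{CT}. The estimates for one shell use hole filling \cite{Widman} and the iterated Caccioppoli inequality of \cite{BH,BL}, with moment conditions in place of ellipticity as in \cite{BFO,CGQ}. Estimates of all orders for homogenized coefficients of uniformly elliptic media were obtained by Duerinckx and Gloria \cite{DG}. The use of translates of one sample as training data has precedents in operator learning \cite{Jiao} and in the learning of quantum ground states \cite{SB}.

Section~\ref{sec:setting} introduces the assumptions, the index sets and the method. Section~\ref{sec:conv} contains the analysis, which leads to the summability estimate in Theorem~\ref{theo:sum} and to \eqref{equ:main} in Theorem~\ref{theo:main}. We verify the assumptions for Mat\'ern fields in Section~\ref{sec:matern}, prove lower bounds for classical methods in Section~\ref{sec:lower}, and discuss the limits of the result in Section~\ref{sec:concl}.

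\section{Setting and Localized Collocation}\label{sec:setting}

Let $D\subset\bbR^d$, $d\ge1$, be a bounded Lipschitz domain, let $\|f\|_{L^2(D)}\le1$ and let $0<\lambda\le1$. We extend $f$ and all functions in $H_0^1(D)$ by zero. The norm of $L^2(U)$ is written $\|\cdot\|_U$, the subscript is dropped for $U=\bbR^d$, and $H^1_0(D)$ carries the norm $\|\nabla w\|$. Cutting off the gradient of the Newtonian potential of $f$ gives a field $g$ with $f=-\nabla\cdot g$ in $D$ and $\|g\|_{H^1(\bbR^d)}\le C$. The only property of $\partial D$ that we use is that, for some $c_D>0$,
\begin{equation}\label{equ:density}
|U\setminus D|\ge c_D|U|\qquad\text{for every cube $U$ whose center is not in $D$.}
\end{equation}

For $z\in\bbZ^d$ let $|z|$ be the maximum norm, let $\langle z\rangle:=1+|z|$, and call $Q_z:=\lambda(z+[0,1)^d)$ a \emph{cell}. The variables in \eqref{equ:b} are indexed by $m=(z,j)\in\mc M:=\bbZ^d\times\bbN$, and we say that $\xi_{z,j}$ belongs to the cell $z$. Their joint law is denoted by $\mu$.

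\begin{assum}\label{assum:loc}
There are $\alpha\in(0,1]$ and $B<\infty$ such that $|\bar b|\le B$ and, with $\gamma:=3d+2$,
\[
\sum_{j\ge1}j^\alpha|\phi_{z,j}(x)|\le B\langle y-z\rangle^{-\gamma}\qquad\text{for all }y,z\in\bbZ^d\text{ and a.e. }x\in Q_y.
\]
\end{assum}

Neither smallness of $B$ nor continuity of the $\phi_m$ is required. Assumption~\ref{assum:loc} is in force throughout Sections~\ref{sec:setting} and~\ref{sec:conv}. There, $C$ and $c$ denote positive constants which depend only on $d$, $D$, $\alpha$ and $B$, and the same holds for all exponents. In particular they never depend on $\lambda$. The next assumption is needed only in Section~\ref{subsec:rate}.

\begin{assum}\label{assum:stat}
The mean $\bar b$ is constant, and $\phi_{z,j}=\phi_{0,j}(\cdot-\lambda z)$ for all $z$ and $j$.
\end{assum}

The variables $Y_z:=\sup_jj^{-\alpha}|\xi_{z,j}|$ are i.i.d., and a union bound gives $\bbP(Y_z>t)\le C\e^{-t^2/4}$. The terms of \eqref{equ:b} belonging to $z$ contribute at most $B\langle y-z\rangle^{-\gamma}Y_z$ on $Q_y$. The series converges almost surely in $L^\infty_{\rm loc}$, and Jensen's inequality yields, for $t>0$,
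\begin{equation}\label{equ:jensen}
\exp\bigl(t\|b\|_{L^\infty(Q_y)}\bigr)\le C_t\sum_{z\in\bbZ^d}\langle z\rangle^{-\gamma}\exp(C_tY_{y+z}).
\end{equation}
The left side therefore has bounded expectation, and $u\in L^2_\mu(H^1_0(D))$. We write $u=\sum_{\vnu\in\mc F}u_\vnu H_\vnu$, where $\mc F$ is the set of finitely supported $\vnu\in\bbN_0^{\mc M}$ and the $H_\vnu$ are the orthonormal Hermite polynomials.

\subsection{Index Sets Defined by Trees}

For a finite nonempty set $A\subset\bbZ^d$, let $\len(A)$ be the minimum of $\sum_{\text{edges }\{z,z'\}}\log\langle z-z'\rangle$ over all trees with vertices in $\bbZ^d$ whose vertex set contains $A$. Edges may join any two points. For $\vnu\in\mc F$, let $A(\vnu)$ be the set of $z$ with $\nu_{z,j}>0$ for some $j$. Define
\[
\ord(\vnu):=\sum_{\nu_{z,j}>0}\log(2j\nu_{z,j}),\qquad
W_y(\vnu):=\len\bigl(A(\vnu)\cup\{y\}\bigr)+\ord(\vnu),
\]
and $\Lambda_y(L):=\{\vnu\in\mc F:W_y(\vnu)\le L\}$ for $L\ge0$. These sets are translates of $\Lambda_0(L)$. They are monotone (downward closed), since $W_y$ is nondecreasing. Because $\langle z+z'\rangle\le\langle z\rangle\langle z'\rangle$, the set $\Lambda_y(L)$ involves only cells with $\langle z-y\rangle\le\e^L$.

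\begin{propo}\label{propo:count}
Let $p_0=p_0(d)\ge2$ satisfy $\sum_{z\ne0}\langle z\rangle^{-p_0}\le1/16$. Then $|\Lambda_y(L)|\le4\e^{p_0L}$.
\end{propo}
\begin{proof}
The sum of $\e^{-p_0\ord(\vnu)}$ over the multi-indices of one cell is at most $\exp(\sum_{j,\nu\ge1}(2j\nu)^{-2})<2$. A tree with root $y$ and $k$ edges is determined by one of at most $4^k$ plane rooted trees and by $k$ nonzero edge vectors. Hence $\sum_\vnu\e^{-p_0W_y(\vnu)}\le\sum_{k\ge0}4^k16^{-k}2^{k+1}=4$.
\end{proof}

\subsection{The Localized Collocation Operator}\label{subsec:method}

Define the measure-preserving shift $\vxi\mapsto\vxi^{+y}$ by $(\vxi^{+y})_{z,j}:=\xi_{z+y,j}$. With $\mc H:=L^2((0,1)^d)^d$, define $v_y\in L^2_\mu(\mc H)$ by
\begin{equation}\label{equ:v}
v_y(\vxi^{+y}):=\lambda^{d/2}(\nabla u)\bigl(\lambda(y+\cdot),\vxi\bigr).
\end{equation}
Thus $v_y$ is the gradient on $Q_y$ as a function of the variables seen from $y$. One PDE solve provides one value of every $v_y$.

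Let $\vxi_1,\dots,\vxi_n$ be independent nodes with law $\mu$, and let $R\in\bbN$. Set
\[
M:=nR^d,\qquad L:=\frac{\log M}{32d+8p_0},\qquad \vH:=(H_\vnu)_{\vnu\in\Lambda_0(L)},\qquad \chi:=\mathbf 1\{\vH^\top\vH\le M^{1/4}\}.
\]
Tile $\bbZ^d$ by cubic blocks of $R^d$ points. For each block $Z$, form
\begin{equation}\label{equ:estimator}
G_Z:=\frac1M\sum_{i=1}^n\sum_{y\in Z}(\chi\vH\vH^\top)(\vxi_i^{+y}),\qquad
\hat{\mathbf c}_Z:=\frac1{M\max(1,\|G_Z\|_2)}\sum_{i=1}^n\sum_{y\in Z}(\chi\vH v_y)(\vxi_i^{+y}),
\end{equation}
where $\|\cdot\|_2$ is the spectral norm. By \eqref{equ:v}, this requires only $u(\vxi_1),\dots,u(\vxi_n)$. For $y\in Z$ we approximate $v_y$ by the polynomial $\hat p_Z:=\vH^\top\hat{\mathbf c}_Z$. Through \eqref{equ:v} this gives an approximation of $\nabla u(\vxi)$ on every cell. Finally, $u_{n,R}(\vxi)$ is the function in $H_0^1(D)$ whose gradient is the $L^2$-projection of this vector field onto $\nabla H^1_0(D)$. The projection is a fixed linear map, so $u_{n,R}$ is a polynomial in $\vxi$. As is common for random nodes, we speak of collocation although $u_{n,R}$ does not interpolate.

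\section{Convergence Analysis}\label{sec:conv}

Let $T=T(\vxi)$ be the orthogonal projection of $L^2(\bbR^d;\mathbb C^d)$ onto $\sqrt a\,\nabla H_0^1(D)$. For a complex function $\zeta$ with $\|\zeta\|_{L^\infty}<1/2$, let $u^\zeta$ solve \eqref{equ:PDE} with coefficient $a\e^\zeta$. The weak formulations give $T(\e^\zeta\sqrt a\nabla u^\zeta)=\sqrt a\nabla u$, that is,
\begin{equation}\label{equ:resolvent}
\sqrt a\,\nabla u^\zeta=\bigl(I+T(\e^\zeta-1)\bigr)^{-1}\sqrt a\,\nabla u.
\end{equation}
So $u^\zeta$ is holomorphic in $\zeta$. We write $D^ku[\zeta_1,\dots,\zeta_k]$ for its $k$th derivative at $0$. For a finite set $E\subset\mc M$ put $\partial^E:=\prod_{m\in E}\partial_{\xi_m}$. Cauchy's estimate bounds $\|\nabla\partial^Eu\|$ by a multiple of $\exp\|b\|_{L^\infty(D)}$. Gaussian integration by parts and Parseval's identity therefore give
\begin{equation}\label{equ:parseval}
\bbE\|\nabla\partial^Eu\|^2_{Q_y}=\sum_{\vnu\in\mc F}\Bigl(\prod_{m\in E}\nu_m\Bigr)\|\nabla u_\vnu\|^2_{Q_y}.
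\end{equation}
Our aim is to show that the left side is small when $E$ and $y$ can only be connected by a long tree.

\subsection{Moment Bounds Without Uniform Ellipticity}

The moments of $\|b\|_{L^\infty(D)}$ grow as $\lambda\to0$, so this quantity must not enter our estimates. We work with the local energies $\mc E_y:=\|\sqrt a\nabla u\|^2_{Q_y}$ and $\mc E^\zeta_y:=\|\sqrt a\nabla u^\zeta\|^2_{Q_y}$.

\begin{lem}\label{lem:energy}
Let $\zeta$ be deterministic with $|\zeta|\le1/10$, and let $r\ge1$. For each $y$, let $F_y\ge0$ depend only on the variables of the cells $z$ with $|z-y|\le r$. Then
\begin{equation}\label{equ:local}
\sum_y\bbE[F_y\mc E^\zeta_y]\le Cr^{2d}\sup_y(\bbE F_y^2)^{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{equ:moment}
\bbE\int(a+a^{-1})|\nabla u^\zeta|^2\le C.
\end{equation}
\end{lem}
\begin{proof}
We have $\operatorname{Re}\e^\zeta\ge1/2$ and $|\e^\zeta|\le2$. Testing the equation gives $\|\sqrt a\nabla u^\zeta\|\le2\|a^{-1/2}g\|$, so $\sum_y\bbE\mc E^\zeta_y\le C$.

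Fix $y$. Let $\tilde a$ and $\tilde u$ arise from $a$ and $u^\zeta$ by setting the variables of the cells $|z-y|\le r$ to zero. Put $Y:=\max_{|z-y|\le r}Y_z$, and let $\omega_y$ be the function equal to $\sum_{|z-y|\le r}\langle z'-z\rangle^{-\gamma}$ on $Q_{z'}$. Then
\[
|\log(a/\tilde a)|\le BY\omega_y,\qquad \mathbf 1_{Q_y}\le\omega_y\le C,\qquad \sum_y\omega_y^2\le Cr^d.
\]
Subtracting the two equations and testing with the difference of the solutions yields
\[
\|\sqrt a\nabla(u^\zeta-\tilde u)\|\le4\|(a-\tilde a)a^{-1/2}\nabla\tilde u\|\le C\e^{CY}\|\omega_y\sqrt{\tilde a}\nabla\tilde u\|.
\]
The same holds with the roles exchanged. Hence $X_y:=\|\omega_y\sqrt a\nabla u^\zeta\|^2$ and $\tilde X_y:=\|\omega_y\sqrt{\tilde a}\nabla\tilde u\|^2$ agree up to a factor $C\e^{CY}$. Since $\tilde X_y$ is independent of $(F_y,Y)$,
\[
\bbE[F_yX_y]\le C\,\bbE[F_y\e^{CY}]\,\bbE\tilde X_y,\qquad \bbE[\e^{-CY}]\,\bbE\tilde X_y\le C\,\bbE X_y.
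\]
Now $1/\bbE\e^{-CY}\le\bbE\e^{CY}$ and $\bbE\e^{2CY}\le Cr^d$. Thus $\bbE[F_y\mc E^\zeta_y]\le Cr^d(\bbE F_y^2)^{1/2}\bbE X_y$. As $\sum_y\bbE X_y\le Cr^d$, this proves \eqref{equ:local}.

For \eqref{equ:moment}, bound $a^{-2}$ on $Q_y$ by \eqref{equ:jensen} and apply \eqref{equ:local} with $F_y=\exp(CY_{y+z})$ and $r=\langle z\rangle$. The resulting series $\sum_z\langle z\rangle^{2d-\gamma}$ converges.
\end{proof}

We obtain a version, uniform in $\lambda$, of the weighted derivative estimate of \cite{BCDM}.

\begin{lem}\label{lem:order}
There is $\theta_0>0$ such that, for all $k\ge1$,
\[
\sum_{\vnu\in\mc F}\e^{\theta_0\ord(\vnu)}\|\nabla u_\vnu\|^2\le C,\qquad
\sum_{|E|=k}\bbE\|a^{-1/2}\nabla\partial^Eu\|^2\le C^k.
\]
\end{lem}
\begin{proof}
Let $\tau_{z,j}:=cj^\alpha$, with $c\le1$ so small that $\sum_m\tau_m|\phi_m|\le1/10$. Apply \eqref{equ:moment} to finite sums $\zeta=\sum_m\tau_m\e^{\mathrm i\vartheta_m}\phi_m$ and average over the angles. Parseval's identity for the Taylor series of $u^\zeta$ gives
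\[
\sum_E\Bigl(\prod_{m\in E}\tau_m^2\Bigr)\bbE\int(a+a^{-1})|\nabla\partial^Eu|^2\le C.
\]
This implies the second claim. By \eqref{equ:parseval} it also implies $\sum_\vnu\prod_m(1+\tau_m^2\nu_m)\|\nabla u_\vnu\|^2\le C$. The first claim follows, because $1+c^2j^{2\alpha}\nu\ge(1+2j^{2\alpha}\nu)^{c^2/2}\ge(2j\nu)^{\alpha c^2/2}$ for $\nu\ge1$.
\end{proof}

From now on let $q:=2d$. Averages of $\e^{q|b|}$ will replace ellipticity constants. The next lemma shows that they are unlikely to be large on many cubes at once, even if the cubes are nested.

\begin{lem}\label{lem:heavy}
There is a constant $K$ with the following property. Consider $k$ distinct cubes $U$ which are unions of cells, such that cubes of equal size are disjoint. Let $\mc R\subset[2,\infty)$ be the set of their side lengths, measured in cells. Then
\[
\bbP\Bigl(\fint_U\e^{q|b|}>K\text{ for all $k$ cubes}\Bigr)\le\exp\Bigl(-ck\Big/\sum_{r\in\mc R}(\log r)^{-2}\Bigr).
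\]
\end{lem}
\begin{proof}
Choose $K_1$ with $\bbE\e^{2q|b(x)|}\le K_1$ by \eqref{equ:jensen}, and put $K:=4\sqrt{K_1}$. Let $\mc A$ be the event that $\fint_U\e^{2q|b|}\le4K_1$ for at least $k/2$ of the cubes. Two applications of Markov's inequality give $\mu(\mc A)\ge1/2$.

Suppose that $\vxi\in\mc A$, $\boldsymbol\eta\in\ell^2(\mc M)$, and that $\vxi+\boldsymbol\eta$ lies in the event of the lemma. Put $\psi_y:=2q\|\sum_m\eta_m\phi_m\|_{L^\infty(Q_y)}$. Assumption~\ref{assum:loc} and Young's inequality give $\sum_y\psi_y^2\le C\|\boldsymbol\eta\|^2_{\ell^2}$. By the Cauchy--Schwarz inequality, the mean of $\e^{\psi_y}$ over the cells of $U$ exceeds $4$ for at least $k/2$ cubes. Take such a cube, of side $r$, and let $\Sigma:=\sum_{Q_y\subset U}\psi_y^2$. Since $\e^t\le3+t^2\e^t$ and $t^2\le\e^t$ for $t\ge0$, we get $r^d<\Sigma\e^{\sqrt\Sigma}\le\e^{2\sqrt\Sigma}$. Hence $1\le4\Sigma(\log r)^{-2}$. Summation over these cubes gives
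\[
k\le C\|\boldsymbol\eta\|^2_{\ell^2}\sum_{r\in\mc R}(\log r)^{-2}.
\]
The claim now follows from Borell's inequality \cite{Borell}: if $\mu(\mc A)\ge1/2$, then $\mc A+\{\|\boldsymbol\eta\|_{\ell^2}\le t\}$ has inner measure at least $1-\e^{-t^2/2}$.
\end{proof}

\subsection{Energy Decay Across One Shell}

Let $\rho\ge16$ be a power of two, let $R_0\ge3$ be an integer, and put $R_i:=R_0\rho^i$. Both parameters will be fixed in Lemma~\ref{lem:peierls}. Until then $C$ and $c$ do not depend on them, while $C_*$ may. A \emph{box of level $i$} is a cube $\lambda R_i(z+[0,1)^d)$ with $z\in\bbZ^d$. A box $P$ is a child of the box $\hat P$ of the next level which contains it. By $tP$ we mean the concentric dilate. Set $K':=K\exp(2qB\sum_z\langle z\rangle^{1-\gamma})$. A box $\hat P$ of level $i+1$ is \emph{regular} if $\fint_U\e^{q|b|}\le K'$ for every box $U\subset3\hat P$ of level $i$.

We call $w\in H_0^1(D)$ \emph{harmonic} in a cube $O$ if $\int a\nabla w\cdot\nabla w'=0$ for all $w'\in H^1_0(D\cap\operatorname{int}O)$. Define
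\[
h(P):=\rho^{-d}+4\sup\bigl\{\|\sqrt a\nabla w\|^2_{7P}:\ w\text{ harmonic in }3\hat P,\ \|\sqrt a\nabla w\|_{3\hat P}\le1\bigr\}.
\]

\begin{lem}\label{lem:shell}
If $\rho\ge C$ and $\hat P$ is regular, then its children $P$ satisfy
\[
\max_Ph(P)\le\varkappa:=C\rho^{-c},\qquad \sum_Ph(P)\le\Theta:=C(\log\rho)^d.
\]
\end{lem}
\begin{proof}
Rescale so that the children have side one. Let $U$ be a cube, or for $d\ge2$ a cubic shell of fixed shape, of size $r$ and with $\fint_U\e^{q|b|}\le K'$. H\"older's inequality and the Sobolev--Poincar\'e inequality from $W^{1,2q/(q+1)}$ to $L^{2q/(q-1)}$ give
\begin{equation}\label{equ:poincare}
\int_Ua|w-w_0|^2\le Cr^2\Bigl(\fint_Ua^q\Bigr)^{1/q}\Bigl(\fint_Ua^{-q}\Bigr)^{1/q}\int_Ua|\nabla w|^2\le Cr^2\int_Ua|\nabla w|^2.
\end{equation}
Here $w_0$ is the mean of $w$ over $U$. We may take $w_0=0$ instead if $w$ vanishes on a fixed fraction of $U$. If $w$ is harmonic in $3\hat P$ and $\varphi$ is a cutoff function supported in that cube, then testing with $\varphi^2(w-w_0)$ gives
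\begin{equation}\label{equ:cacc}
\int\varphi^2a|\nabla w|^2\le4\int|\nabla\varphi|^2a|w-w_0|^2,
\end{equation}
provided that $w_0=0$ or that $\varphi$ is supported in $D$.

\paragraph{Step 1: The maximum}
Let $d\ge2$, and let $U_r$ be the open cube of side $2r$ centered at a corner of $P$. Then $7P\subset\overline{U_4}$ and $U_\rho\subset3\hat P$. Fix an integer $k_0$ with $c_D(k_0-2)^d\ge2$, and let $r\le\rho/k_0$ be a positive integer. If $U_{2r}\not\subset D$, then by \eqref{equ:density} $w$ vanishes on a fixed fraction of $U_{k_0r}\setminus U_r$, and we take $w_0=0$. Otherwise we take the mean over this shell. In both cases \eqref{equ:cacc}, with a cutoff between $U_r$ and $U_{2r}$, and \eqref{equ:poincare} give
\[
\|\sqrt a\nabla w\|^2_{U_r}\le C\|\sqrt a\nabla w\|^2_{U_{k_0r}\setminus U_r},\qquad\text{so}\qquad
\|\sqrt a\nabla w\|^2_{U_r}\le\frac C{C+1}\|\sqrt a\nabla w\|^2_{U_{k_0r}}.
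\]
Iteration from $r=4$ proves the claim.

For $d=1$, the energy in $7P$ vanishes if $D$ misses $7P$ or lies in $3\hat P$. Otherwise the interval $D\cap3\hat P$ contains at least $\rho-3$ unit boxes. The flux $aw'$ is constant on it, so the ratio of the energies is at most $\int_{7P}a^{-1}/\int_{D\cap3\hat P}a^{-1}\le C/\rho$.

\paragraph{Step 2: The sum}
Let $J$ be a power of two with $d\log_2\rho\le J<2d\log_2\rho$, and let $k_1$ be a large fixed power of two. For large $\rho$, the number $r:=\rho/(2Jk_1)$ is an integer. Tile $3\hat P$ by $n_0:=(6Jk_1)^d$ cubes of side $r$. The cubes $V_l:=(2+l/J)\hat P$, $0\le l\le J$, are unions of tiles, and consecutive boundaries are at distance $k_1r$. If a harmonic $w$ has mean zero on every tile, then \eqref{equ:cacc} with $w_0=0$ and \eqref{equ:poincare} on the tiles give
\[
\|\sqrt a\nabla w\|^2_{V_l}\le Ck_1^{-2}\|\sqrt a\nabla w\|^2_{V_{l+1}}\le\tfrac12\|\sqrt a\nabla w\|^2_{V_{l+1}}.
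\]
Consequently $\|\sqrt a\nabla w\|^2_{2\hat P}\le\rho^{-d}\|\sqrt a\nabla w\|^2_{3\hat P}$.

Consider the closure in $L^2(3\hat P)^d$ of the fields $\sqrt a\nabla w$ with $w$ harmonic. The last estimate holds on a closed subspace of codimension at most $n_0$. Let $(\psi_l)$ be an orthonormal basis of its orthogonal complement. Since $7P\subset2\hat P$, the Cauchy--Schwarz inequality gives $h(P)\le5\rho^{-d}+4\sum_l\|\psi_l\|^2_{7P}$. The sum over the children is at most $5+4\cdot7^dn_0$.
\end{proof}

\subsection{Derivative Bounds Across Many Shells}

The next lemma is deterministic. It shows that the gains from different shells multiply, with a constant that depends neither on the number of shells nor on $a$.

\begin{lem}\label{lem:product}
Let $\zeta_1,\dots,\zeta_k$, $k\ge1$, be supported in cells $Q_{y_1},\dots,Q_{y_k}$, not necessarily distinct, with $\sum_l|\zeta_l|\le1/10$. Let $y\in\bbZ^d$ and $S:=\{y,y_1,\dots,y_k\}$. Let $I_\kappa\subsetneq O_\kappa$ be finitely many pairs of cubes, each a union of cells, and let $0<h_\kappa\le1$. Assume the following.
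\begin{enumerate}
\item[(a)] For $\kappa\ne\iota$, either $O_\kappa\cap O_\iota=\emptyset$, or $O_\kappa\subset I_\iota$, or $O_\iota\subset I_\kappa$.
\item[(b)] $S$ has a cell in $I_\kappa$, a cell outside $O_\kappa$, and no cell in the shell $O_\kappa\setminus I_\kappa$.
\item[(c)] $4\|\sqrt a\nabla w\|^2_{I_\kappa}\le h_\kappa\|\sqrt a\nabla w\|^2_{O_\kappa}$ whenever $w$ is harmonic in $O_\kappa$.
\end{enumerate}
Put $m_\kappa(o,y):=1$ if exactly one of $Q_o$, $Q_y$ lies in $I_\kappa$, and $m_\kappa(o,y):=2$ otherwise. Then
\[
\|\sqrt a\,\nabla D^ku[\zeta_1,\dots,\zeta_k]\|_{Q_y}\le2\sum_{o\in S}\Bigl(\mc E_o\prod_\kappa h_\kappa^{m_\kappa(o,y)}\Bigr)^{1/2}.
\]
\end{lem}
\begin{proof}
Add a root with $I=O=\bbR^d$. By (a), the relation $O_\iota\subset O_\kappa$, written $\iota\preceq\kappa$, orders the pairs as a tree.

\paragraph{Step 1: Deforming the projection}
Let $\mc G_\kappa:=\sqrt a\,\nabla H^1_0(D\cap\operatorname{int}O_\kappa)$. Let $T_\kappa$ be the orthogonal projection onto the orthogonal complement, in $\mc G_\kappa$, of the spaces $\mc G_\iota$ of the children of $\kappa$. These projections are mutually orthogonal and sum to $T$. A field in the range of $T_\kappa$ is supported in $O_\kappa$ and comes from a function which is harmonic in every $O_\iota$ with $\iota\prec\kappa$.

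The sets $X_\iota:=I_\iota\setminus\bigcup_{\iota'\prec\iota}O_{\iota'}$ partition the complement $X$ of all shells. Attach a complex variable $t_\kappa$ to each pair other than the root, and set
\[
t_{\kappa\iota}:=\prod_{\iota\preceq\iota'\prec\kappa}t_{\iota'},\qquad
V(t):=\sum_\kappa\sum_{\iota\preceq\kappa}t_{\kappa\iota}\mathbf 1_{X_\iota}T_\kappa.
\]
Let $|t_\kappa|^2h_\kappa\le1$ for all $\kappa$. Write $V=\sum_{l\ge0}V_l$, where $V_l$ collects the terms in which $\iota$ lies $l$ generations below $\kappa$. For fixed $\kappa$ and any field $\psi$, induction on $l$ using (c) gives
\[
\sum_{\iota\text{ $l$ generations below }\kappa}|t_{\kappa\iota}|^2\|T_\kappa\psi\|^2_{I_\iota}\le4^{-l}\|T_\kappa\psi\|^2.
\]
Each $X_\iota$ occurs at most once in $V_l$. Hence $\|V_l\|\le2^{-l}$ and $\|V(t)\|\le2$. The operator polynomial
\[
\tilde T(t):=V(t)V(\bar t)^*=\sum_\kappa\sum_{\iota,\iota'\preceq\kappa}t_{\kappa\iota}t_{\kappa\iota'}\mathbf 1_{X_\iota}T_\kappa\mathbf 1_{X_{\iota'}}
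\]
therefore has norm at most $4$ on this polydisc. At $t=(1,\dots,1)$ it equals $\mathbf 1_XT\mathbf 1_X$.

Suppose that the shell of $\kappa'$ separates two cells $Q_z\subset X_\iota$ and $Q_{z'}\subset X_{\iota'}$. Then exactly one of $\iota,\iota'$ is $\preceq\kappa'$, so all their common ancestors lie strictly above $\kappa'$. Thus $\mathbf 1_{Q_z}\tilde T(t)\mathbf 1_{Q_{z'}}$ is divisible by $t_{\kappa'}$.

\paragraph{Step 2: Counting crossings}
Let $\omega_\eta:=\exp(\sum_l\eta_l\zeta_l)-1$, so that $|\omega_\eta|\le1/8$ when all $|\eta_l|\le1$. Define
\[
K_o(t):=\partial_{\eta_1}\cdots\partial_{\eta_k}\Big|_{\eta=0}\mathbf 1_{Q_y}\bigl(I+\tilde T(t)\omega_\eta\bigr)^{-1}\mathbf 1_{Q_o}.
\]
The inverse has norm at most $2$, so $\|K_o(t)\|\le2$ on the polydisc by Cauchy's estimate. The cells of $S$ lie in $X$ and contain the support of $\omega_\eta$. By \eqref{equ:resolvent}, the field to be estimated is therefore $\sum_{o\in S}K_o(1,\dots,1)\sqrt a\nabla u$.

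Expand the inverse in a Neumann series and split $\omega_\eta$ into its parts on the cells. A term survives the differentiation only if it corresponds to a walk in $S$ from $o$ to $y$, of at most $k$ steps, which visits every point of $S$. By (b), such a walk crosses the shell of $\kappa$ at least $m_\kappa(o,y)$ times. So $K_o(t)\prod_\kappa t_\kappa^{-m_\kappa(o,y)}$ is a polynomial. On the torus $|t_\kappa|=h_\kappa^{-1/2}$ its norm is at most $2\prod_\kappa h_\kappa^{m_\kappa(o,y)/2}$. By the maximum principle the same bound holds at $(1,\dots,1)$.
\end{proof}

\subsection{Weighted Summability Uniformly in the Correlation Length}

We now attach shells to a finite set $S\subset\bbZ^d$ with a root $o\in S$ and $|S|\le k+1$, where $k\ge1$. Put $S_i:=\{o\}$ whenever $R_i>\operatorname{diam}S$. Descending in $i$, extend $S_{i+1}$ by a fixed deterministic rule to a maximal subset $S_i\subset S$ with mutual distances at least $R_i$. Every point of $S$ is then at distance less than $R_i$ from $S_i$.

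The \emph{height} $i_z$ of a point $z\ne o$ is the number of $i\ge0$ with $z\in S_i$. Join $z$ to a \emph{parent} in $S_{i_z}$ at distance less than $R_{i_z}$. The parent is $o$ or has greater height, so we obtain a tree on $S$. Hence
\begin{equation}\label{equ:len}
\len(S)\le\ell\log\rho+k\log R_0,\qquad\text{where }\ell=\ell(S,o):=\sum_{z\ne o}i_z.
\end{equation}
Let $i_*\le\ell$ be the largest height, with $i_*:=0$ if $S=\{o\}$. A \emph{site} is a pair $(z,i)$ with $0\le i<i_*$ and $z\in S_i$. There are $\ell+i_*$ sites, and $\ell$ of them have $z\ne o$. Let $P_i(z)$ be the box of level $i$ containing $Q_z$. A site is \emph{isolated} if no other point of $S_i$ is within distance $5R_{i+1}$ of $z$.

\begin{lem}\label{lem:sites}
All but at most $4k$ sites are isolated. The pairs $I=7P_i(z)$, $O=3P_{i+1}(z)$ of the isolated sites satisfy (a) and (b) of Lemma~\ref{lem:product}, and outer cubes with the same $i$ are disjoint.
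\end{lem}
\begin{proof}
At most $2k$ sites have $z\notin S_{i+2}$. If $z\in S_{i+2}$ and $(z,i)$ is not isolated, there is another point $z'\in S_i$ within $5R_{i+1}$ of $z$. Since $R_{i+2}>10R_{i+1}$, we have $z'\notin S_{i+2}$, and $(z',i)$ determines $z$. This accounts for at most $2k$ further sites.

Let $(z,i)$ be isolated, and let $z'\in S$ satisfy $|z-z'|<4R_{i+1}$. The point of $S_i$ nearest to $z'$ must be $z$, so in fact $|z-z'|<R_i$. Together with $|S_i|\ge2$ this proves (b). Now let $(z',i')$ be another isolated site with $i'\le i$ whose outer cube meets $3P_{i+1}(z)$. Then $|z-z'|<4R_{i+1}$, and so $|z-z'|<R_i$. This excludes $i'=i$. For $i'<i$, all cells of $3P_{i'+1}(z')$ are within $3R_i$ of $z$ and thus lie in $7P_i(z)$.
\end{proof}

Call a site $(z,i)$ \emph{useful} if it is isolated and $P_{i+1}(z)$ is regular. Once $\varkappa\le1$, Lemma~\ref{lem:product} applies to the useful sites with $h_{(z,i)}=h(P_i(z))$. The product appearing there is at most
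\[
\Gamma(S,o):=\max_{y\in S}\prod_{(z,i)\text{ useful}}h(P_i(z))^{m_{(z,i)}(o,y)}\ \le1.
\]
Roughly speaking, each shell is crossed twice. In the next proof, one crossing pays for the sum over the position of the shell and the other gives decay.

\begin{lem}\label{lem:peierls}
The parameters $\rho$ and $R_0$ can be fixed so that $\varkappa\le1$ and, with $\theta_1:=\log2/\log\rho$,
\[
\sum_{o}\ \sum_{S\ni o,\ |S|\le k+1}\e^{\theta_1\len(S)}\,\bbE\bigl[\Gamma(S,o)\,\mc E_o\bigr]\le C_*^k\qquad\text{for all }k\ge1.
\]
\end{lem}
\begin{proof}
We may assume $\Theta\ge1$. Fix $\rho$ so large that Lemma~\ref{lem:shell} applies and $\varkappa\Theta\le1/16$. Define $\varepsilon>0$ by $(\rho^d\varkappa^{-2})^\varepsilon=2$. Let $\mc S_o$ be the family of sets $S\ni o$ with $|S|\le k+1$ and a given value $\ell$ of $\ell(S,o)$. By \eqref{equ:len} it suffices to prove
\begin{equation}\label{equ:goal}
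\sum_o\bbE\Bigl[\mc E_o\sum_{S\in\mc S_o}\Gamma(S,o)\Bigr]\le C_*^k4^{-\ell}.
\end{equation}

\paragraph{Step 1: Summing over positions}
Let $\pi\ge0$ be a function on boxes whose sum over the children of any box is at most one. We claim that
\begin{equation}\label{equ:pi}
\sum_{S\in\mc S_o}\ \prod_{z\in S\setminus\{o\}}\ \prod_{i<i_z}\pi(P_i(z))\le C_*^k2^\ell.
\end{equation}
If $|S|=k'+1$, the tree on $S$ can be drawn as one of at most $4^{k'}$ plane rooted trees, and its heights can be assigned in at most $2^{\ell+k'}$ ways. Given these data, sum over the positions of the vertices, starting from the leaves. Once its parent is given, $z$ lies in one of $3^d$ boxes of level $i_z$. The sum of $\prod_{i<i_z}\pi(P_i(z))$ over the cells of such a box is at most $R_0^d$. This proves \eqref{equ:pi}. The choice $\pi\equiv\rho^{-d}$ shows that $|\mc S_o|\le C_*^k(2\rho^d)^\ell$.

\paragraph{Step 2: Few irregular boxes}
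Let $\pi(P):=h(P)/\Theta$ if $\hat P$ is regular, and $\pi(P):=\rho^{-d}$ otherwise. This is admissible in Step~1 by Lemma~\ref{lem:shell}, and $\Theta\rho^d\pi\ge1$ on all boxes. Suppose that exactly $t$ sites of $S$ are not useful. For each $i<i_*$, at most two useful sites $(z,i)$ have a shell separating $o$ from $y$. The exponents in $\Gamma(S,o)$ therefore sum to at least
\[
2(\ell+i_*-t)-2i_*=2\ell-2t.
\]
Write one factor of each useful site with $z\ne o$ as $\Theta\pi$, and bound the remaining factors, at least $\ell-2t$ in number, by $\varkappa$. For the other sites with $z\ne o$, insert the factor $\Theta\rho^d\pi\ge1$. This gives
\[
\Gamma(S,o)\le(\varkappa\Theta)^\ell(\rho^d\varkappa^{-2})^t\prod_{z\ne o}\prod_{i<i_z}\pi(P_i(z)).
\]
Let $\mc B_o$ be the event that some $S\in\mc S_o$ has more than $\varepsilon\ell$ sites with irregular $P_{i+1}(z)$. Outside $\mc B_o$ we have $t\le4k+\varepsilon\ell$ for all $S\in\mc S_o$, and \eqref{equ:pi} yields $\sum_S\Gamma(S,o)\le C_*^k4^{-\ell}$. Since $\sum_o\bbE\mc E_o\le C$, this part of the expectation satisfies \eqref{equ:goal}. On $\mc B_o$ we use $\sum_S\Gamma(S,o)\le|\mc S_o|$. It remains to show that
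\begin{equation}\label{equ:bad}
\sum_o\bbE[\mathbf 1_{\mc B_o}\mc E_o]\le C_*^k(8\rho^d)^{-\ell}.
\end{equation}

\paragraph{Step 3: Many irregular boxes}
All cubes $3P_{i+1}(z)$ under consideration consist of cells within distance $r:=3R_\ell$ of $o$. Let $b_o$ be the field obtained by deleting from \eqref{equ:b} the terms with $|z-o|>2r$. It satisfies Assumption~\ref{assum:loc}. Let $\mc B'_o$ be defined like $\mc B_o$, with $b_o$ and $K$ in place of $b$ and $K'$. If $Y_{o+z}\le|z|$ for all $|z|>2r$, then $|b-b_o|\le2B\sum_z\langle z\rangle^{1-\gamma}$ on these cubes. By the definition of $K'$,
\[
\mc B_o\subset\mc B'_o\cup\bigcup_{|z|>2r}\{Y_{o+z}>|z|\}.
\]
For a given $S$, regularity at its sites is decided by at most $2\ell(3\rho)^d$ boxes. A box of level $i$ contains at most one point of $S_i$, so each of these boxes affects at most $(3\rho)^d$ sites. On $\mc B'_o$, more than $\varepsilon\ell(3\rho)^{-d}$ of the boxes of some $S$ therefore satisfy $\fint\e^{q|b_o|}>K$. Since $\sum_i(\log R_i)^{-2}\le2/\log R_0$, Lemma~\ref{lem:heavy} and a union bound give
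\[
\bbP(\mc B'_o)\le C_*^k\delta^\ell,\qquad \delta:=2\rho^d\,4^{(3\rho)^d}R_0^{-c\varepsilon(3\rho)^{-d}}.
\]
Now apply \eqref{equ:local} to the events $\mc B'_o$ and, for each $z$, to the events $\{Y_{o+z}>|z|\}$. We obtain
\[
\sum_o\bbE[\mathbf 1_{\mc B_o}\mc E_o]\le C_*^k\bigl(\rho^{2d}\sqrt\delta\bigr)^\ell+C\sum_{|z|>2r}|z|^{2d}\e^{-|z|^2/8}.
\]
Fix $R_0$ so large that $\rho^{2d}\sqrt\delta\le(8\rho^d)^{-1}$. The last sum is at most $C\exp(-c\rho^{2\ell})$, and \eqref{equ:bad} follows.
\end{proof}

With $\rho$ and $R_0$ fixed, we no longer distinguish $C_*$ from $C$. We arrive at the first main result.

\begin{theo}[Weighted summability]\label{theo:sum}
Under Assumption~\ref{assum:loc} there are $\theta>0$ and $C$, independent of $\lambda$, such that
\begin{equation}\label{equ:sum}
\sum_{y\in\bbZ^d}\sum_{\vnu\in\mc F}\e^{\theta W_y(\vnu)}\|\nabla u_\vnu\|^2_{Q_y}\le C.
\end{equation}
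Moreover, for each $N\in\bbN$ there is a monotone set $\Lambda$ with $|\Lambda|\le N$, depending only on $D$, $\lambda$ and $N$, such that
\begin{equation}\label{equ:Nterm}
\Bigl\|u-\sum_{\vnu\in\Lambda}u_\vnu H_\vnu\Bigr\|_{L^2_\mu(H^1_0(D))}\le C(\lambda^dN)^{-\theta/(2p_0)}.
\end{equation}
\end{theo}
\begin{proof}
For $A\subset\bbZ^d$ with $|A|=k\ge1$, let $\mc D(A)$ consist of the sets $E=\{(z,j_z):z\in A\}$, which contain one variable from each cell of $A$.

\paragraph{Step 1: Derivatives}
Let $\zeta_z:=\sum_{j\le J}\pm\phi_{z,j}$ with independent random signs. As $J\to\infty$, the average of $\|\sqrt a\nabla D^ku[(\zeta_z)_{z\in A}]\|^2_{Q_y}$ over the signs increases to
\[
\Delta(A,y):=\sum_{E\in\mc D(A)}\|\sqrt a\,\nabla\partial^Eu\|^2_{Q_y}.
\]
Split each $\zeta_z$ into its parts on the finitely many cells meeting $D$. This writes the derivative as a sum over maps $\Phi:A\to\bbZ^d$. Put $S_\Phi:=\Phi(A)\cup\{y\}$ and $\omega_\Phi:=\prod_{z\in A}\langle z-\Phi(z)\rangle$. By Assumption~\ref{assum:loc}, the moduli of the functions $c\langle z-\Phi(z)\rangle^{2d+1}\zeta_z\mathbf 1_{Q_{\Phi(z)}}$ sum to at most $1/10$. We apply Lemma~\ref{lem:product} to them. The Cauchy--Schwarz inequality and $\sum_\Phi\omega_\Phi^{-d-1}\le C^k$ then give
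\[
\Delta(A,y)\le C^k\Bigl(\sum_\Phi\omega_\Phi^{-2d-1}\sum_{o\in S_\Phi}\sqrt{\Gamma(S_\Phi,o)\mc E_o}\Bigr)^2
\le C^k\sum_\Phi\omega_\Phi^{-3d-1}\sum_{o\in S_\Phi}\Gamma(S_\Phi,o)\mc E_o.
\]
Joining each $z$ to $\Phi(z)$ shows that $\e^{\theta_1\len(A\cup\{y\})}\le\omega_\Phi\e^{\theta_1\len(S_\Phi)}$. For a given set $S=S_\Phi$ there are at most $k+1$ choices of $y$, and
\[
\sum_A\sum_{\Phi:A\to S}\omega_\Phi^{-3d}\le\prod_{z\in\bbZ^d}\Bigl(1+\sum_{z'\in S}\langle z-z'\rangle^{-3d}\Bigr)\le C^k.
\]
Lemma~\ref{lem:peierls} therefore yields
\begin{equation}\label{equ:Delta}
\sum_y\sum_{|A|=k}\e^{\theta_1\len(A\cup\{y\})}\,\bbE\Delta(A,y)\le C^k.
\end{equation}

\paragraph{Step 2: Hermite coefficients}
We remove the weight $a$ from \eqref{equ:Delta} by the Cauchy--Schwarz inequality and the second bound in Lemma~\ref{lem:order}. This halves the exponent. The support of $\vnu$ contains some $E\in\mc D(A(\vnu))$, so \eqref{equ:parseval} gives
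\[
\sum_y\sum_{|A(\vnu)|=k}\e^{\frac12\theta_1\len(A(\vnu)\cup\{y\})}\|\nabla u_\vnu\|^2_{Q_y}\le C^k.
\]
Since $\ord(\vnu)\ge|A(\vnu)|\log2$, there is a constant $C_1$ for which summation over $k$ gives
\[
\sum_y\sum_{\vnu\in\mc F}\e^{\frac12\theta_1\len(A(\vnu)\cup\{y\})-C_1\ord(\vnu)}\|\nabla u_\vnu\|^2_{Q_y}\le C.
\]
Combine this with the first bound in Lemma~\ref{lem:order} by H\"older's inequality, with weights $\vartheta$ and $1-\vartheta$. In the resulting exponent, $\len$ has the coefficient $\vartheta\theta_1/2$ and $\ord$ has the coefficient $(1-\vartheta)\theta_0-\vartheta C_1$. Both are positive for small $\vartheta$, which proves \eqref{equ:sum}.

\paragraph{Step 3: Truncation}
At most $C_2\lambda^{-d}$ cells meet $D$. Define $L$ by $4C_2\lambda^{-d}\e^{p_0L}=N$. If $L\ge0$, let $\Lambda$ be the union of the sets $\Lambda_y(L)$ over these cells. Then $|\Lambda|\le N$ by Proposition~\ref{propo:count}, and the squared error is at most $C\e^{-\theta L}$ by \eqref{equ:sum}. If $L<0$, take $\Lambda=\{\boldsymbol 0\}$.
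\end{proof}

\subsection{Convergence Rate in Terms of PDE Solves}\label{subsec:rate}

The method pools the data of all cells in a block. This is justified by the following lemma, which shows that $v_y$ varies slowly with $y$. We abbreviate the norm of $L^2_\mu(\mc H)$ by $\|\cdot\|_\mu$.

\begin{lem}\label{lem:shift}
Under Assumptions~\ref{assum:loc} and~\ref{assum:stat} there is $\beta>0$ such that
\[
\sum_y\|v_y-v_{y-z}\|^2_\mu\le C(\lambda|z|)^{\beta/2}\qquad\text{for all }z\in\bbZ^d.
\]
\end{lem}
\begin{proof}
Let $t$ be the Euclidean length of $\lambda z$. By \eqref{equ:moment} we may assume $0<t\le1/16$. By Assumption~\ref{assum:stat}, the function $\tilde u(x,\vxi):=u(x-\lambda z,\vxi^{+z})$ solves \eqref{equ:PDE} with the original coefficient $a(\cdot,\vxi)$ on the domain $\tilde D:=D+\lambda z$, with translated data $\tilde f=-\nabla\cdot\tilde g$. The sum in the lemma equals $\bbE\|\nabla(u-\tilde u)\|^2$. In view of \eqref{equ:moment} and the Cauchy--Schwarz inequality, it suffices to prove
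\begin{equation}\label{equ:shift}
\bbE\|\sqrt a\nabla(u-\tilde u)\|^2\le Ct^\beta\qquad\text{for some }\beta\in(0,1].
\end{equation}

Choose $r\in\lambda\bbN$ with $\sqrt t\le r\le2\sqrt t$, so that $r/\lambda\ge1/r\ge2$. Let $\mc A$ be the event that $\fint_U\e^{q|b|}\le K$ for every cube $U$ of the grid $r\bbZ^d$ which meets $D\cup\tilde D$. By Lemma~\ref{lem:heavy}, its complement has probability at most $Cr^{-d}\exp(-c\log^2r)\le Cr^4$. We always have $\|\sqrt a\nabla(u-\tilde u)\|\le\|a^{-1/2}g\|+\|a^{-1/2}\tilde g\|$, and the right side has a bounded fourth moment. The complement of $\mc A$ thus contributes at most $Ct$ to \eqref{equ:shift}. We now work on $\mc A$.

\paragraph{Step 1: A Hardy inequality}
Let $\delta(x):=r+\dist(x,\bbR^d\setminus D)$. We claim that
\begin{equation}\label{equ:hardy}
\|\sqrt a\,w/\delta\|\le C_H\|\sqrt a\nabla w\|\qquad\text{for all }w\in H_0^1(D),
\end{equation}
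with a constant $C_H\ge1$ independent of $r$. We follow the maximal function argument of \cite{Hajlasz}. Let $\psi$ equal the mean of $|\nabla w|$ on each grid cube, and let $\psi^*$ be its Hardy--Littlewood maximal function. Then $\|\psi^*\|\le C\|\psi\|\le C\|\sqrt a\nabla w\|$.

For a grid cube $U$ meeting $D$, let $i\ge0$ be minimal with $3^iU\not\subset D$. Then $3^ir\le C\delta$ on $U$, and $w$ vanishes on a fixed fraction of $3^{i+1}U$ by \eqref{equ:density}. Apply the $L^1$ Poincar\'e inequality on $3U,9U,\dots,3^{i+1}U$ and add. This shows that the mean $w_U$ of $w$ over $U$ satisfies $|w_U|\le C\delta\psi^*$ on $U$. Since $\delta$ varies by a bounded factor on $U$, \eqref{equ:poincare} gives
\[
\int_U\frac{aw^2}{\delta^2}\le\frac2{r^2}\int_Ua|w-w_U|^2+2w_U^2\int_U\frac a{\delta^2}\le C\|\sqrt a\nabla w\|^2_U+C\|\psi^*\|^2_U.
\]
Summation over $U$ proves \eqref{equ:hardy}.

\paragraph{Step 2: The boundary layer}
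Let $\beta:=1/(2C_H)$ and $w:=\delta^{-\beta}u$. Testing \eqref{equ:PDE} with $\delta^{-2\beta}u$ and using \eqref{equ:hardy} gives
\[
\|\sqrt a\nabla w\|^2=\int f\delta^{-\beta}w+\int au^2|\nabla\delta^{-\beta}|^2\le C\|a^{-1/2}f\|\,\|\sqrt a\nabla w\|+\tfrac14\|\sqrt a\nabla w\|^2.
\]
Let $\varphi$ be a cutoff which equals $1$ for $\delta\le3r$ and $0$ for $\delta\ge4r$, with $|\nabla\varphi|\le1/r$. Then $|\nabla(\varphi u)|\le Cr^\beta(|\nabla w|+|w|/\delta)$, and so
\[
\|\sqrt a\nabla(\varphi u)\|\le Cr^\beta\|a^{-1/2}f\|.
\]
Since $t\le r$, we have $(1-\varphi)u\in H^1_0(D\cap\tilde D)$. The last display therefore bounds the energy distance from $u$ to its Galerkin projection onto $H_0^1(D\cap\tilde D)$. The same argument applies to $\tilde u$. The two projections solve the same problem with data $g$ and $\tilde g$. Hence
\[
\|\sqrt a\nabla(u-\tilde u)\|\le Cr^\beta\bigl(\|a^{-1/2}f\|+\|a^{-1/2}\tilde f\|\bigr)+\|a^{-1/2}(g-\tilde g)\|.
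\]
As $\|g-\tilde g\|\le Ct$, squaring and taking expectations proves \eqref{equ:shift}.
\end{proof}

\begin{theo}[Convergence of localized collocation]\label{theo:main}
Let Assumptions~\ref{assum:loc} and~\ref{assum:stat} hold. Put $R:=\lceil\lambda^{-1/2}\rceil$ if $n\le\lambda^{-d}$ and $R:=1$ otherwise, and let $u_n:=u_{n,R}$. There are $s>0$ and $C$, depending only on $d$, $D$, $\alpha$ and $B$, such that
\[
\bigl(\bbE\|u-u_n\|^2_{L^2_\mu(H^1_0(D))}\bigr)^{1/2}\le C\bigl(\lambda^d/n\bigr)^s\qquad\text{for all }n\ge1,\ 0<\lambda\le1.
\]
The expectation is taken over the nodes. Under Assumption~\ref{assum:loc} alone, the root mean square error of $u_{n,1}$ is at most $Cn^{-s}$.
\end{theo}
\begin{proof}
We first let $R$ be arbitrary and use the notation of Section~\ref{subsec:method}. The projection onto gradients does not increase the error, so the squared error is at most $\sum_Z\sum_{y\in Z}\|v_y-\hat p_Z\|^2_\mu$.

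\paragraph{Step 1: Approximation and cutoff}
Let $\Pi$ be the orthogonal projection onto the span of $\vH$, and put $p_Z=\vH^\top\mathbf c_Z:=R^{-d}\sum_{y\in Z}\Pi v_y$. By Theorem~\ref{theo:sum} and Lemma~\ref{lem:shift},
\begin{equation}\label{equ:approx}
\begin{split}
\sum_Z\sum_{y\in Z}\|v_y-p_Z\|_\mu^2&\le\sum_y\|v_y-\Pi v_y\|^2_\mu+R^{-d}\sum_{|z|<R}\sum_y\|v_y-v_{y-z}\|^2_\mu\\
&\le C\e^{-\theta L}+C\bigl(\lambda(R-1)\bigr)^{\beta/2}.
\end{split}
\end{equation}
For $R=1$, Lemma~\ref{lem:shift} is not needed.

The indicator $F_y:=1-\chi(\vxi^{+y})$ depends only on cells within distance $\e^L$ of $y$. Markov's inequality and Proposition~\ref{propo:count} give $\bbE F_y\le4\e^{p_0L}M^{-1/4}$. By the Cauchy--Schwarz inequality, Lemma~\ref{lem:energy} and the choice of $L$,
\begin{equation}\label{equ:cutoff}
\sum_y\|(1-\chi)v_y\|^2_\mu\le C\Bigl(\sum_y\bbE[F_y\mc E_y]\Bigr)^{1/2}\le C\e^{(d+p_0/4)L}M^{-1/16}=CM^{-1/32}.
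\end{equation}

\paragraph{Step 2: Sampling}
As in the analysis of least squares in \cite{CDL}, we compare $G_Z$ with its mean $\bar G:=\bbE[\chi\vH\vH^\top]$, which satisfies $\|\bar G\|_2\le1$. Each summand of $G_Z$ has Frobenius norm at most $M^{1/4}$. Two summands are independent unless they come from the same node and from cells at distance at most $2\e^L$. Hence
\begin{equation}\label{equ:gram}
\bbE\|G_Z-\bar G\|_2^2\le(5\e^L)^dM^{-1/2}\le CM^{-1/4}.
\end{equation}
Insert $v_y=(v_y-p_Z)+\vH^\top\mathbf c_Z$ into \eqref{equ:estimator}. The matrix with columns $M^{-1/2}(\chi\vH)(\vxi_i^{+y})$ has norm $\|G_Z\|_2^{1/2}$. Moreover, $G_Z/\max(1,\|G_Z\|_2)$ differs from $\bar G$ by at most $2\|G_Z-\bar G\|_2$. In the norm of $\mc H^{\Lambda_0(L)}$ we get
\[
\|\hat{\mathbf c}_Z-\mathbf c_Z\|\le\Bigl(\frac1M\sum_{i,y}\|(v_y-p_Z)(\vxi_i^{+y})\|^2_{\mc H}\Bigr)^{1/2}+2\|G_Z-\bar G\|_2\|\mathbf c_Z\|+\|(I-\bar G)\mathbf c_Z\|.
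\]
Here $R^d\|\mathbf c_Z\|^2\le\sum_{y\in Z}\|v_y\|_\mu^2$. The last term equals $\|\Pi((1-\chi)p_Z)\|_\mu$, which is at most $\|v_y-p_Z\|_\mu+\|(1-\chi)v_y\|_\mu$ for every $y\in Z$. We square, take expectations, multiply by $R^d$ and sum over $Z$. With \eqref{equ:approx}--\eqref{equ:gram} this gives
\[
\bbE\|u-u_{n,R}\|^2_{L^2_\mu(H^1_0(D))}\le CM^{-s'}+C\bigl(\lambda(R-1)\bigr)^{\beta/2},\qquad s':=\min\Bigl\{\frac\theta{32d+8p_0},\frac1{32}\Bigr\}.
\]
The choice $R=1$ proves the last assertion. For the stated choice of $R$ we have $M\ge(n/\lambda^d)^{1/2}$ and $\lambda(R-1)\le(\lambda^d/n)^{1/(4d)}$ in both cases. The theorem follows with $s=\min\{s'/4,\beta/(16d)\}$.
\end{proof}

\begin{rem}
The size of a surrogate of accuracy $\varepsilon\in(0,1)$ can also be bounded independently of $\lambda$. In \eqref{equ:approx}, take $L=(2/\theta)\log(1/\varepsilon)$ and $R=\lceil\varepsilon^{4/\beta}/\lambda\rceil$. The error is then at most $C\varepsilon$, and at most $C\varepsilon^{-4d/\beta}$ blocks meet $D$. So $\nabla u$ is described by $C\varepsilon^{-4d/\beta-2p_0/\theta}$ coefficient functions on the unit cell.
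\end{rem}

\section{Application to Mat\'ern Fields}\label{sec:matern}

Let $b$ be a stationary Gaussian field with constant mean $\bar b$, variance $\sigma^2$ and spectral density proportional to $(1+\lambda^2|\omega|^2)^{-\kappa-d/2}$, where $\kappa>0$. The value $\kappa=1/2$ gives the exponential covariance. We use a whole-space version of the wavelet expansion of Bachmayr, Cohen and Migliorati \cite{BCM}. Both assumptions are invariant under rescaling, so it suffices to construct the expansion for $\lambda=1$ and then replace $x$ by $x/\lambda$.

Take the real orthonormal Meyer basis of $L^2(\bbR^d)$ with smooth Fourier transforms. It consists of the integer translates of a scaling function and of the wavelets $2^{ld/2}\Psi(2^l\cdot-k)$, where $l\ge0$, $k\in\bbZ^d$ and $\Psi$ is one of $2^d-1$ generators. Let the $\phi_m$ be the images of these functions under the square root $c_\kappa\sigma(I-\Delta)^{-\kappa/2-d/4}$ of the covariance operator. This operator is a convolution with an $L^2$ kernel, so by Parseval's identity \eqref{equ:b} has the required covariance.

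\paragraph{Verifying Assumption~\ref{assum:stat}}
Assign to the cell $z$ the scaling function translated by $z$ and the wavelets with $2^{-l}k\in z+[0,1)^d$. Enumerate them by increasing $l$, in the same way in every cell. Then $\phi_{z,j}=\phi_{0,j}(\cdot-z)$, and $j\le C2^{ld}$ on level $l$.

\paragraph{Verifying Assumption~\ref{assum:loc}}
The image of the scaling function is a Schwartz function. The image of a wavelet is $c_\kappa\sigma2^{-\kappa l}\Psi_l(2^l\cdot-k)$, where
\[
\hat\Psi_l(\omega)=(4^{-l}+|\omega|^2)^{-\kappa/2-d/4}\hat\Psi(\omega).
\]
Since $\hat\Psi$ is smooth and compactly supported away from the origin, $|\Psi_l(x)|\le C(1+|x|)^{-\gamma-d-1}$ uniformly in $l$. For $x\in Q_y$, level $l$ therefore contributes at most $C\sigma2^{(\alpha d-\kappa)l}\langle y-z\rangle^{-\gamma}$ to $\sum_jj^\alpha|\phi_{z,j}(x)|$. The assumption holds for every $\alpha<\min(1,\kappa/d)$, and we obtain the following result.

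\begin{theo}\label{theo:matern}
Let $b$ be a Mat\'ern field of any variance $\sigma^2$ and any smoothness $\kappa>0$, expanded as above. Then the bounds \eqref{equ:main}, \eqref{equ:sum} and \eqref{equ:Nterm} hold for all correlation lengths $0<\lambda\le1$, with constants and exponents depending only on $d$, $D$, $\bar b$, $\sigma$ and $\kappa$.
\end{theo}

\section{Lower Bounds for a One-Dimensional Problem}\label{sec:lower}

We show that both the localized reconstruction and the localized expansion are essential. Let $D=(0,1)$ and $f\ne0$, and let $b$ be centered with covariance $\sigma^2\e^{-|x-x'|/\lambda}$, $\sigma>0$. This field is covered by Theorem~\ref{theo:matern}. In this section constants may depend on $f$ and $\sigma$.

\begin{propo}\label{propo:lower}
\begin{enumerate}
\item[(a)] For small $\lambda$, every subspace $V\subset H_0^1(D)$ with $\dim V\le c/\lambda$ satisfies $\bbE\dist(u,V)^2\ge c$.
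\item[(b)] For every $k\in\bbN$ there is $c_k>0$ such that, for small $\lambda$, every Hermite expansion in the Karhunen--Lo\`eve variables of $b$ with at most $c_k\lambda^{-k}$ terms has error at least $c_k$ in $L^2_\mu(H^1_0(D))$.
\end{enumerate}
\end{propo}
\begin{proof}
Write $f=-g'$ with $\int_Dg=0$. Then $u'=\e^{-b}(g-g_0)$, where $g_0:=\int_Dg\e^{-b}/\int_D\e^{-b}$. The numerator of $g_0$ has mean zero and variance $O(\lambda)$, and the reciprocal of the denominator is at most $\int_D\e^b$. So $g_0\to0$ in probability as $\lambda\to0$. Since $|g_0|\le\|g\|_{L^\infty(D)}$, it follows that $\bbE\|u'-g\e^{-b}\|_D^2\to0$. It therefore suffices to prove both bounds in $L^2_\mu(L^2(D))$ for
\[
g\e^{-b}=\e^{\sigma^2/2}g\sum_\vnu\prod_m\frac{(-\phi_m)^{\nu_m}}{\sqrt{\nu_m!}}\,H_\vnu.
\]
The covariance operator of $b$ has norm at most $2\sigma^2\lambda$.

(a) The part of degree one is $-\e^{\sigma^2/2}gb$. The covariance operator of $gb$ has trace $\sigma^2\|g\|_D^2$ and norm at most $C\lambda$. The mean square distance of $gb$ from a space of dimension $N$ is thus at least $\sigma^2\|g\|_D^2-C\lambda N$. Parts of different degree are orthogonal, so the claim follows.

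(b) The normalized eigenfunctions of the covariance operator are sinusoids \cite{GS} and hence uniformly bounded. Thus $\|\phi_m\|^2_{L^\infty(D)}\le C\lambda$. Every coefficient of total degree $k$ has squared norm at most $C^k\lambda^k$, whereas these squared norms sum to $\e^{\sigma^2}\sigma^{2k}\|g\|_D^2/k!$.
\end{proof}

Part (a) shows that the dependence on $\lambda$ in \eqref{equ:Nterm} is optimal for $d=1$. It also applies to every method whose surrogate takes values in the span of the snapshots $u(\vxi_1),\dots,u(\vxi_n)$. This includes sparse grid collocation with any nodes and index sets, standard least squares, and reduced bases. On this problem all of them need $n\ge c/\lambda$ solves to reach a certain fixed accuracy, while the error of $u_1$ tends to zero. Part (b) bears on the comparison of Karhunen--Lo\`eve and wavelet expansions in \cite{BCDM,EST2}. In Karhunen--Lo\`eve variables no bound $N\le C(\lambda\varepsilon)^{-C}$ holds for the number of terms needed for accuracy $\varepsilon$, whereas $N\le C\lambda^{-1}\varepsilon^{-C}$ holds in wavelet variables.

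\section{Conclusions}\label{sec:concl}

We have shown that the lognormal diffusion problem admits polynomial approximation at an algebraic rate with constants independent of the correlation length, when the terms are counted per cell. No restriction on the variance or the Mat\'ern smoothness is needed. For stationary fields, the error of localized collocation is bounded by a negative power of the total number $n\lambda^{-d}$ of cells that have been solved. The number of PDE solves that suffices for a given accuracy therefore decreases to one as the stochastic dimension grows.

The exponent $s$ produced by the proof is small and depends on the variance, and we do not know its best value. For fixed $\lambda$ and $n\to\infty$, the known dimension-independent rates can be better. Our nodes are random, the PDE solves are assumed exact, and the lower bounds are proved only for $d=1$. A deterministic choice of nodes and an analysis that includes the spatial discretization remain open.

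\end{document}
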